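\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\pref}{{\rm pref}}
\newcommand{\suff}{{\rm suff}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{$S$-adic characterization of all definable families\\ of infinite words of uniformly linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
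\maketitle

\begin{abstract}
Sturmian words, Arnoux--Rauzy words and LSP words each have an $S$-adic characterization by a finite set of morphisms and a finite automaton. We prove that the same holds for every family of infinite words that has factor complexity bounded by a common linear function and is defined by a first-order sentence on factors, using the prefix and suffix relations. The automaton can be computed from the sentence and the bound, so the theory of such a family is decidable. We then prove a converse: a family of infinite words has an $S$-adic characterization by a finite automaton if and only if it is a morphic image of a family of this kind. The first result becomes false if concatenation is added to the logic, and its effective version fails for every superlinear bound.
\end{abstract}

\section{Introduction}

Many infinite words can be written as limits $\lim_t f_0f_1\cdots f_{t-1}(a_t)$, where the $a_t$ are letters and the morphisms $f_t$ are taken from a set $S$. Such words are called $S$-adic (see \cite{BD} for a survey). An $S$-adic characterization of a family of words says which sequences $(f_t)_{t\geq0}$ produce its members. In the most favourable case $S$ is finite and these sequences label the accepting paths of a finite automaton. A usually uncountable family is then described by a finite object.

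This case occurs for Sturmian words \cite{BHZ} and for Arnoux--Rauzy words \cite{AR}. G.~Richomme \cite{Ri} showed that it occurs for LSP words, whose left special factors are all prefixes, and that on three or more letters the automaton cannot be removed. Finite graphs also govern J.~Leroy's characterization of the minimal subshifts whose complexity has first difference at most $2$ \cite{Le}, and the characterization of minimal dendric shifts by F.~Gheeraert and J.~Leroy \cite{GL}, where the set of morphisms is infinite. Each of these results rests on an analysis specific to the family.

All these words have linear factor complexity. S.~Ferenczi \cite{Fe} proved that minimal subshifts of linear complexity are $S$-adic for a finite set $S$. The $S$-adic conjecture asks for a characterization of these subshifts, and B.~Espinoza \cite{Es} gave one. It involves conditions on the lengths and roots of the words $f_0\cdots f_t(a)$, and in general infinitely many morphisms. These results leave a basic question unanswered: which families have a characterization by a finite automaton?

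We answer this question in terms of logic. Call a family \emph{definable} if it is described by a sentence that quantifies over the factors of the word and uses the relations ``is a prefix of'' and ``is a suffix of''. Definitions through special factors, extension graphs or return words are typically of this form. We prove that \emph{every definable family of complexity at most $Cn$ has an $S$-adic characterization by a finite set of morphisms and a finite automaton} (Theorem~\ref{T:main}). No hypothesis of recurrence or aperiodicity is made. The automaton is computable, and the set of morphisms depends only on $C$ and on the alphabet. Conversely, \emph{the families that have such a characterization are exactly the morphic images of these definable families} (Theorem~\ref{T:converse}).

The first theorem applies, on every alphabet, to LSP words and to dendric words. It applies to the words with at most one left special factor of each length, about which Richomme asks at the end of \cite{Ri}. It also applies to neutral words and to words with a bounded number of strong bispecial factors, for which we know of no earlier characterization. Unlike the papers cited above, it does not provide automata of a practical size.

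The closest earlier results in logic start from a family whose $S$-adic description is given. V.~Berth\'e, T.~Karimov and M.~Vahanwala \cite{BKV}, extending \cite{BH}, translate $\omega$-regular properties of words into $\omega$-regular properties of directive sequences. Such properties cannot express that two arbitrarily long factors are equal, so they cannot speak of special factors. P.~Hieronymi \emph{et al.}~\cite{HMOSSS} decide the first-order theory of Sturmian words with addition by means of Ostrowski numeration. Here no description and no numeration system is given, and both have to be obtained from the bound on the complexity.

Several known ideas enter the proof. Treating bispecial factors one at a time, in an order not dictated by their lengths, is in the spirit of the Rauzy schemes of \cite{KM}. Our coding of factors is a two-sided relative of the Dumont--Thomas numeration \cite{DT}. It makes the set of factors an automatic structure with advice (see \cite{AGR}). Such a presentation can be checked by induction inside the logic, as for the self-verifying predicates of \cite{KSS}.

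Section~\ref{sec:def} gives the definitions. In Section~\ref{sec:width} we replace linear complexity by a weaker condition, bounded width, which does not mention lengths. Section~\ref{sec:cores} codes the factors of a word of bounded width with a bounded number of digits, and Section~\ref{sec:codes} shows that the prefix and suffix relations can be read on these codes with bounded memory. Section~\ref{sec:carac} proves the characterization and Section~\ref{sec:converse} its converse. Section~\ref{sec:limits} shows that two natural extensions are impossible.

\section{\label{sec:def}Definable families and rational families}

Let $A$ be a totally ordered alphabet with $d$ letters. For $\bw\in A^\omega$, let $F(\bw)$ be the set of its factors, including the empty word $\eps$, and let $p_\bw(n)$ be the number of its factors of length $n$. For an integer $C$, let $\Lin_C$ be the set of words such that $p_\bw(n)\leq Cn$ for all $n\geq1$. A family has \emph{uniformly linear complexity} if it is contained in some $\Lin_C$.

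A factor $x$ is \emph{left special} if $ax\in F(\bw)$ for at least two letters $a$. \emph{Right special} factors are defined symmetrically, and a factor with both properties is \emph{bispecial}. A factor is \emph{recurrent} if it occurs infinitely often. A \emph{complete return word} to $x$ is a word with exactly two occurrences of $x$, one as a prefix and one as a suffix. The complete return words to $\eps$ are the letters.

\begin{definition}
The \emph{first-order formulas} are built with Boolean connectives and quantifiers over $F(\bw)$ from the atomic formulas
\[
x \text{ is a prefix of } y,\qquad x \text{ is a suffix of } y,\qquad x \text{ is a prefix of } \bw,\qquad x\in L,
\]
where $L$ is any regular language. General \emph{formulas} may also quantify over sets $Z$ of bispecial factors and use the atomic formula $x\in Z$. A family $\cF\subseteq A^\omega$ is \emph{definable} if it is the set of words satisfying some sentence.
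\end{definition}

\begin{example}\label{E:logic}
The relation $y=xa$, for a letter $a$, says that $y\in A^*a$ and that $x$ is the longest proper prefix of $y$. The relation $y=ax$ is symmetric. So one can express that a factor is special, or has a given set of extensions. In particular the LSP words form a definable family.

A word is a factor of $y$ if it is a suffix of a prefix of $y$. A formula is satisfied by finitely many factors if and only if these are all factors of one element of $F(\bw)$. The occurrences of $x$ in $y$, or in $\bw$, correspond to the prefixes that end with $x$. Hence one can express that $x$ is recurrent, or that $y$ is a complete return word to $x$. One can express that $\bw$ is ultimately periodic, since this means that it has finitely many right special factors.

Finally, every $\omega$-regular language is first-order definable. Indeed, by McNaughton's theorem \cite{Th}, it is a Boolean combination of conditions ``infinitely many prefixes belong to $L$''.
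\end{example}

\begin{definition}
A \emph{directive automaton} over $A$ has finitely many states, some of them initial and some final, and finitely many transitions. Each state $q$ carries an alphabet $A_q$ and a letter $a_q\in A_q$, with $A_q\subseteq A$ if $q$ is initial. A transition is a triple $(q,f,q')$, where $f\colon A_{q'}^*\to A_q^*$ is a nonerasing morphism such that $f(a_{q'})$ begins with $a_q$.

An infinite path $(q_t,f_t,q_{t+1})_{t\geq0}$ is \emph{successful} if $q_0$ is initial, infinitely many $q_t$ are final, and $f_t(a_{q_{t+1}})\neq a_{q_t}$ for infinitely many $t$. Such a path \emph{generates} the infinite word $\lim_t f_0\cdots f_{t-1}(a_{q_t})$. A family is \emph{rational} if it is the set of words generated by the successful paths of a directive automaton.
\end{definition}

This is what we mean by an $S$-adic characterization by a finite automaton, $S$ being the set of morphisms on the transitions. The condition on first letters, called congeniality in \cite{BKV}, makes the limit exist. Each suffix of the path likewise defines a word $\bw_t$, and $\bw_t=f_t(\bw_{t+1})$, so the generated word is also $S$-adic in the sense of \cite{Ri}.

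An infinite word is \emph{morphic} if it equals $h(g^\omega(a))$, where $h$ is any morphism and $g$ is a nonerasing endomorphism such that $a$ is a proper prefix of $g(a)$. By a theorem of Cobham one may take $h$ letter-to-letter \cite[Cor.~7.7.5]{AS}.

\begin{lemma}\label{L:empty}
One can decide whether a directive automaton generates at least one word. Every non-empty rational family contains a morphic word.
\end{lemma}

\begin{proof}
A successful path exists if and only if some closed path, reachable from an initial state, contains a final state and a transition $(q,f,q')$ with $f(a_{q'})\neq a_q$. Repeating this closed path forever generates a morphic word.
\end{proof}

\section{\label{sec:width}Width of infinite words}

Fix $\bw\in A^\omega$ and put $F=F(\bw)$. We slightly enlarge the sets of special factors, so that the beginning of $\bw$ and a possible periodic end need no separate treatment.

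Let $\sL$ be the set of factors that are left special or are prefixes of $\bw$. If $\bw$ is not ultimately periodic, let $\sR$ be the set of right special factors. Otherwise let $\sR$ consist of the right special factors and of the finite suffixes of the following left-infinite word $\bz$: start from $\eps$, and repeatedly add on the left the smallest letter that gives a recurrent factor. The elements of $\sL\cap\sR$ are called \emph{pivots}. The empty word and all bispecial factors are pivots. By Example~\ref{E:logic}, $\sL$ and $\sR$ are defined by first-order formulas that do not depend on $\bw$.

The \emph{mirror} of a statement is obtained by exchanging left and right, prefixes and suffixes, and $\sL$ and $\sR$.

\begin{lemma}\label{L:basic}
The following statements and their mirrors hold.
\begin{enumerate}
\item Every prefix of a word of $\sL$ is in $\sL$.
\item If $x\in F\setminus\sL$, then all occurrences of $x$ in $\bw$ are preceded by the same letter $c$. If moreover $x\in\sR$, then $cx\in\sR$.
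\item If a factor $y\neq x$ begins and ends with $x$, then some proper suffix of $y$ that ends with $x$ is in $\sL$.
\item If $x$ occurs three times in a factor $y$, then $y$ contains a pivot that contains $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 and their mirrors follow from the definitions.

For item 3 write $y=ux=xv$. If the statement fails, then by item 2 every occurrence of $x$ in $\bw$ is preceded by $u$. So it comes after another occurrence of $x$, which is absurd for the first one. If the mirror statement fails, then every occurrence of $x$ is followed by $v$, and $\bw$ ends with $v^\omega$. In this case $\bz=\cdots vvv'$ for a proper prefix $v'$ of $v$. Since $xv$ ends with $x$, the word $x$ is a suffix of a power of $v$. Hence $xv'\in\sR$, and the mirror statement holds after all.

For item 4, apply item 3 to the first two occurrences of $x$ in $y$. The second one extends to the left, inside $y$, to a word $lx\in\sL$. Take $l$ as short as possible. By item 2 every occurrence of $x$ in $\bw$ is preceded by $l$, so $lx$ occurs twice in $y$. By the mirror of item 3, the first of these two occurrences extends to the right, inside $y$, to a word $lxr\in\sR$. If $r$ is as short as possible, then $lxr\in\sL$ by the mirror of item 2.
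\end{proof}

There are recurrent factors of every length, so item 4 shows that there are infinitely many pivots.

\begin{definition}
A \emph{schedule} of $\bw$ is an enumeration $B_0,B_1,B_2,\ldots$ of its pivots, without repetition, such that $i\leq j$ whenever $B_i$ is a factor of $B_j$. Thus $B_0=\eps$. For $t\geq0$ let
\begin{align*}
\sL_t&=\{x\in\sL\mid x\text{ is a prefix of none of }B_0,\ldots,B_{t-1}\},\\
\sR_t&=\{x\in\sR\mid x\text{ is a suffix of none of }B_0,\ldots,B_{t-1}\}.
\end{align*}
The schedule has \emph{width at most $K$} if, for every $t$, the set $\sL_t$ has at most $K$ minimal elements for the prefix order and $\sR_t$ has at most $K$ minimal elements for the suffix order. The word $\bw$ has width at most $K$ if one of its schedules does.
\end{definition}

We use the following theorem of J.~Cassaigne \cite{Ca}: if $\bw\in\Lin_C$, then $p_\bw(n+1)-p_\bw(n)\leq C'$ for all $n$, where $C'$ is an explicit function of $C$ and $d$.

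\begin{proposition}\label{P:width}
Every word of $\Lin_C$ has width at most $2C'+4$.
\end{proposition}

\begin{proof}
Every factor of length $n$ has a right extension, and all but at most one have a left extension. So each of $\sL$ and $\sR$ has at most $C'+2$ elements of length $n$. Enumerate the pivots by nondecreasing length. The only minimal element of $\sL_0$ is $\eps$.

Let $t\geq1$ and $m=|B_{t-1}|$. A minimal element of $\sL_t$ has length at most $m+1$, because its proper prefixes are prefixes of words among $B_0,\ldots,B_{t-1}$. A word of $\sL_t$ of length less than $m$ is not a pivot, so it is not in $\sR$. By Lemma~\ref{L:basic}(2), it extends on the right to a longer word of $\sL_t$. Thus each minimal element of $\sL_t$ is a prefix of a word of $\sL$ of length $m$ or $m+1$. No word has two minimal elements as prefixes, so there are at most $2C'+4$ of them. The case of $\sR_t$ is symmetric.
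\end{proof}

\section{\label{sec:cores}Cores of factors}

In this section and the next, we fix a schedule of $\bw$ of width at most $K$. A factor is \emph{$t$-long} if it contains some $B_j$ with $j\geq t$, and \emph{$t$-short} otherwise. By the definition of a schedule, $B_t$ is $(t+1)$-short and its proper factors are $t$-short.

\begin{lemma}\label{L:long}
The following statements and their mirrors hold.
\begin{enumerate}
\item A $t$-long word of $\sL$ is in $\sL_t$. A word of $\sL$ having $B_t$ as a proper factor is in $\sL_{t+1}$.
\item If two factors begin with the same word of $\sL_t$, then one is a prefix of the other or their longest common prefix is $t$-long.
\item If $y$ is a $t$-long prefix of a factor $x$, then the first position at which a word of $\sL_t$ occurs is the same in $x$ and in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the definition of a schedule.

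For item 2, let $u\in\sL_t$ be the common prefix in question, and assume that neither factor is a prefix of the other. Their longest common prefix $z$ is then right special. By Lemma~\ref{L:basic}(2), the shortest prefix of $z$ that begins with $u$ and is in $\sR$ is also in $\sL$. It is a pivot beginning with $u$, so its index is at least $t$.

For item 3, let $u\in\sL_t$ occur in $x$ at the first possible position. Some $B_j$ with $j\geq t$ occurs in $y$. As $B_j\in\sL_t$, it does not start before $u$. If $u$ does not end inside $y$, then the part of $u$ lying in $y$ is a $t$-long word of $\sL$, and so it is in $\sL_t$.
\end{proof}

\begin{definition}
Let $x$ be a $t$-long factor. Its \emph{$t$-decomposition} is $x=lXr$, where $X$ runs from the first position of $x$ at which a word of $\sL_t$ starts to the last position at which a word of $\sR_t$ ends. Only occurrences lying inside $x$ are considered. The $t$-decomposition of a $t$-short factor $x$ is given by $l=X=\eps$ and $r=x$. In both cases $X$ is the \emph{$t$-core} of $x$.
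\end{definition}

Every factor is its own $0$-core. If $x$ is $t$-long, its $t$-core covers all occurrences in $x$ of the pivots $B_j$ with $j\geq t$. Hence the core is $t$-long, and by Lemma~\ref{L:long}(3) it begins with a word of $\sL_t$ and ends with a word of $\sR_t$. Lemma~\ref{L:long}(1) gives another property of the $t$-decomposition $lXr$ of a $t$-long factor. We shall use it and its mirror several times:
\begin{equation}\label{eq:forced}
\text{if $l'$ is a non-empty suffix of $l$ and $z$ is a $t$-long prefix of $X$, then } l'z\notin\sL .
\end{equation}

Let $X_t$ be the $t$-core of $x$. We have $\sL_{t+1}\subseteq\sL_t$ and $\sR_{t+1}\subseteq\sR_t$. So if $x$ is $(t+1)$-long, its $(t+1)$-core lies inside $X_t$ and is, at the same place, the $(t+1)$-core of $X_t$. If $x$ is $(t+1)$-short, so is $X_t$. In both cases the $(t+1)$-decomposition of $X_t$ has the form
\[
X_t=l_tX_{t+1}r_t .
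\]
We call $(l_t,r_t)$ the \emph{digit of rank $t$} of $x$. For large $t$ we have $X_t=\eps$, the digit is $(\eps,\eps)$, and
\[
x=l_0l_1\cdots l_t\,r_t\cdots r_1r_0 .
\]
Thus the digits determine the factor. More precisely, two factors have the same digits of all ranks at least $t$ if and only if they have the same $t$-core.

\begin{example}
The pivots of the Fibonacci word $abaababaab\cdots$ are $\eps$, $a$, $aba$, $abaaba$, \ldots\ The successive cores of the factor $baababa$ are $baababa$, $aababa$, $ababa$, $\eps$. Its first digits are $(b,\eps)$, $(a,\eps)$ and $(\eps,ababa)$.
\end{example}

For $t\geq1$, the \emph{type} of a non-empty $t$-core $X$ consists of its shortest prefix in $\sL_t$, its shortest suffix in $\sR_t$, and the set of pairs $(a,b)\in(A\cup\{\eps\})^2$ such that $aXb\in F$. For each $t$ there are at most $T=K^22^{(d+1)^2}$ types. The next lemma says that cores of the same type can be exchanged.

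\begin{lemma}\label{L:exchange}
Let $t\geq1$, and let $X$ and $Y$ be non-empty $t$-cores of the same type. Their longest common prefix and their longest common suffix are $t$-long. If $lXr$ is the $t$-decomposition of a factor, then so is $lYr$, and these two factors have the same digits of all ranks less than $t$.
\end{lemma}

\begin{proof}
The longest common prefix $z$ and the longest common suffix $z'$ are $t$-long by Lemma~\ref{L:long}(2). Let $a$ be the last letter of $l$ and $b$ the first letter of $r$, or $\eps$ when the corresponding word is empty. As the types are equal, $aYb$ occurs in $\bw$. By \eqref{eq:forced} and Lemma~\ref{L:basic}(2), every occurrence of $az$ extends on the left to an occurrence of $lz$. Likewise every occurrence of $z'b$ extends on the right to an occurrence of $z'r$. Hence $lYr\in F$.

For $k\leq t$, the word $lz$ is a $k$-long prefix of both $lXr$ and $lYr$. By Lemma~\ref{L:long}(3), their $k$-cores start at the same distance from the left end. In the same way they stop at the same distance from the right end. This proves the remaining assertions.
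\end{proof}

The words $l_t$ and $r_t$ can be arbitrarily long. However, there are few of them.

\begin{proposition}\label{P:digits}
For every $t$, the number of distinct digits of rank $t$ of the factors of $\bw$ is at most
\[
N=T(d^2+1)^2+K^2(dK+1)^{2d}+1 .
\]
\end{proposition}

\begin{proof}
Put $B=B_t$. It suffices to count the digits of rank $t$ of the $t$-cores $x$. The empty core gives one digit. Any other $t$-core is $t$-long, begins with a word of $\sL_t$ and ends with a word of $\sR_t$.

\medskip
\emph{Step 1: the $(t+1)$-long cores give at most $T(d^2+1)^2$ digits.}

Let $x=lXr$ be the $(t+1)$-decomposition. By Lemma~\ref{L:exchange}, we may fix one word $X$ of each type. By symmetry it is enough to show that, for a fixed $X$, there are at most $d^2$ non-empty words $l$.

Assume $l\neq\eps$. A prefix of $x$ that is in $\sL_t$ is then not in $\sL_{t+1}$, so it is a prefix of $B$. The proper prefixes of $B$ are $t$-short, so Lemma~\ref{L:long}(2) shows that $B$ is a prefix of $x$. As $lX$ is $(t+1)$-long, it is longer than $B$. Hence $lX$ begins with $Bb$ for some letter $b$.

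We claim that $l$ is determined by $b$ and by the last letter of $l$. Suppose that two distinct words $l'$ and $l''$ have the same data. If neither were a suffix of the other, their longest common suffix followed by $X$ would be left special, contrary to \eqref{eq:forced}. So, say, $l''=ul'$ with $u\neq\eps$. The prefix $uBb$ of $l''X$ begins and ends with $Bb$. By Lemma~\ref{L:basic}(3), it has a suffix in $\sL$ that ends with $Bb$, and this suffix is in $\sL_{t+1}$ by Lemma~\ref{L:long}(1). It starts at a position at most $|u|$, and $|u|<|l''|$. This contradicts the definition of the $(t+1)$-decomposition.

\medskip
\emph{Step 2: there are at most $K^2(dK+1)^{2d}$ non-empty $(t+1)$-short $t$-cores.}

Such a core $x$ contains $B$. A pivot containing a word $Bb$, with $b\in A$, has index greater than $t$. So by Lemma~\ref{L:basic}(4), each $Bb$ occurs at most twice in $x$, and $B$ occurs at most $2d+1$ times.

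Call \emph{head} a $(t+1)$-short factor that begins with a word of $\sL_t$ and contains $B$ exactly once, as a suffix. Define \emph{tails} by the mirror condition. If two heads begin with the same word of $\sL_t$, their longest common prefix is $t$-long by Lemma~\ref{L:long}(2). As the proper prefixes of a head are $t$-short, the two heads are equal. Hence there are at most $K$ heads and at most $K$ tails.

Now consider the $(t+1)$-short factors that are complete return words to $B$. None of them is a prefix of another. The longest common prefix of two of them is right special and contains $B$ exactly once, as a prefix. By Lemma~\ref{L:long}(1) it is in $\sR_t$, so it is a tail. Thus the tree of prefixes of these return words has at most $K$ branching vertices, and there are at most $dK$ such words.

By Lemma~\ref{L:long}(3), the prefix of $x$ ending with the first occurrence of $B$ is a head, and the suffix starting with the last occurrence is a tail. The word $x$ is determined by this head, this tail, and the list of its at most $2d$ successive complete return words to $B$. This gives the bound.
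\end{proof}

Let $D=\{0,\ldots,N-1\}$, and let $\Omega$ be the set of ultimately zero sequences in $D^\omega$. For each $t$, number the digits $(l,r)$ of rank $t$ by $0,1,2,\ldots$ in order of nondecreasing $|lr|$. The digit $(\eps,\eps)$ gets number $0$. This defines an injective map $\kappa\colon F\to\Omega$, and we call $\kappa(x)$ the \emph{code} of $x$. The \emph{radix order} compares two elements of $\Omega$ at the largest rank where they differ. The \emph{height} of an element of $\Omega$ is the largest rank of a nonzero term, and is $0$ for the zero sequence.

\begin{lemma}\label{L:radix}
The code of $B_t$ has height $t$. If $x$ and $y$ are prefixes of $\bw$ and $|x|<|y|$, then $\kappa(x)$ is smaller than $\kappa(y)$ in the radix order.
\end{lemma}

\begin{proof}
The word $B_t$ is its own $t$-core and its $(t+1)$-core is empty. This gives the first assertion.

A $t$-long prefix of $\bw$ is in $\sL_t$. So all cores of $x$ and $y$ are prefixes of $\bw$, all their digits have the form $(\eps,r)$, and the $t$-core of $x$ is never longer than that of $y$. Let $t$ be the largest rank at which the digits differ. The $t$-cores of $x$ and $y$ are $Xr$ and $Xr'$ for a common word $X$ and distinct words $r$ and $r'$. Hence $|r|<|r'|$.
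\end{proof}

\section{\label{sec:codes}Reading relations on codes}

A \emph{program} of arity $k$ consists of a finite set of states containing a state $0$, an output map $o$ defined on states, and a sequence of tables $(\delta_t)_{t\geq0}$. Each table maps a state and an element of $D^k$ to a state, with $\delta_t(0,(0,\ldots,0))=0$. An input $\xi\in\Omega^k$ is viewed as a sequence $(\xi_t)_{t\geq0}$ over $D^k$. There is a unique ultimately zero sequence of states $(q_t)_{t\geq0}$ such that
\[
q_t=\delta_t(q_{t+1},\xi_t)\quad\text{for all }t,
\]
and the program outputs $o(q_0)$. It is thus a finite automaton that reads the digits from high ranks to low ranks, with a table depending on the rank.

Let $\mu$ be a morphism from $A^*$ onto a finite monoid. For $x\in F$, let $\nu(x)$ be the letter $a$ such that $xa$ is a prefix of $\bw$, or $\bot$ if there is none. Let $\pref(x,y)$ and $\suff(x,y)$ be the truth values of ``$x$ is a prefix of $y$'' and ``$x$ is a suffix of $y$''. Through $\kappa$, we regard $\mu$, $\nu$, $\pref$ and $\suff$ as maps on $\Omega$ or $\Omega^2$, with value $\bot$ when some argument is not the code of a factor.

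\begin{proposition}\label{P:programs}
The maps $\mu$, $\nu$, $\pref$ and $\suff$ are computed by programs whose numbers of states are bounded by computable functions of $K$ and $d$ and, for $\mu$ only, of the size of the monoid.
\end{proposition}

\begin{proof}
A \emph{residual of rank $t$} of one of these maps is a function of the digits of ranks less than $t$, obtained by fixing all digits of ranks at least $t$. It is enough to bound the number of residuals of each rank. Indeed, number the residuals of each rank, giving number $0$ to the one obtained when all fixed digits are zero. A residual of rank $t+1$ and the digits of rank $t$ determine a residual of rank $t$, which defines $\delta_t$. Residuals of rank $0$ are constants, which defines $o$ and also bounds their number.

Let $t\geq1$. If the fixed digits of some argument are not those of a factor, the residual is the constant $\bot$. Otherwise, fixing them amounts to fixing the $t$-cores of the arguments. We give the empty core a type of its own. By Lemma~\ref{L:exchange}, if $X$ and $X'$ are non-empty and have the same type, then $lXr\mapsto lX'r$ is a bijection from the factors with $t$-core $X$ to those with $t$-core $X'$, and it preserves the digits of ranks less than $t$. For each map we find a bounded amount of additional information on the cores under which these bijections preserve its values.

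\medskip
\emph{The map $\mu$.} As $\mu(lXr)=\mu(l)\mu(X)\mu(r)$, the residual is determined by the type of $X$ and by $\mu(X)$.

\medskip
\emph{The map $\nu$.} Let $X\neq\eps$, and let $x=lXr$ be a $t$-decomposition. If $l\neq\eps$, then $x$ is not a prefix of $\bw$. If $l=r=\eps$, then $\nu(x)=\nu(X)$. Suppose $l=\eps$ and $r\neq\eps$. By the mirror of \eqref{eq:forced}, $x$ is a prefix of $\bw$ if and only if $\nu(X)$ is the first letter of $r$. In that case $\nu(x)$ is the only letter that follows $z'r$ in $\bw$, where $z'$ is any $t$-long suffix of $X$. Two cores of the same type have such a suffix in common. So the residual is determined by the type of $X$ and by $\nu(X)$.

\medskip
\emph{The map $\pref$.} Let $x=lXr$ and $y=l'Yr'$ be $t$-decompositions. The case $X=Y=\eps$ gives one residual. If $X\neq\eps$ and $Y=\eps$, then $x$ is not a prefix of $y$. Suppose $X=\eps$ and $Y\neq\eps$, and let $z$ be a $t$-long prefix of $Y$. As $x$ is $t$-short, it is a prefix of $y$ if and only if it is a prefix of $l'z$. Two cores of the same type have such a prefix $z$ in common, so the residual depends only on the type of $Y$.

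Finally suppose that $X$ and $Y$ are non-empty. We claim that $x$ is a prefix of $y$ if and only if $l=l'$ and one of the following holds:
\begin{itemize}
\item $X=Y$ and $r$ is a prefix of $r'$;
\item $Xc$ is a prefix of $Y$ for some letter $c$, and $r$ is empty or begins with $c$.
\end{itemize}
If $x$ is a prefix of $y$, then $l=l'$ by Lemma~\ref{L:long}(3), and $X$ is a prefix of $Y$ since $X$ ends with a word of $\sR_t$. So the condition is necessary. For sufficiency, the only case needing an argument is the second one, with $r\neq\eps$. By the mirror of \eqref{eq:forced}, no prefix of $Xr$ longer than $X$ is right special. Hence one of $Xr$ and $Y$ is a prefix of the other. But $Y$ is longer than $X$ and ends with a word of $\sR_t$, so it is not a prefix of $Xr$. This proves the claim.

The residual is therefore determined by the two types, by whether $X=Y$, and by the letter $c$ if it exists. The map $\suff$ is treated by the mirror argument.
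\end{proof}

We shall take the program for $\nu$ in the following \emph{normal form}. Its set of states is $Q\cup\{\bot\}$, with $0\in Q$. From the state $\bot$ every digit leads to $\bot$, and $o(\bot)=\bot$. For $q\in Q$ we have $o(q)\in A$, and in each table some digit leads from $q$ to a state of $Q$. To obtain this form, give the name $\bot$ to the constant residual $\bot$. The residual numbered $0$ is different from it, as $\nu(\eps)\neq\bot$. A state of $Q$ that is unused at some rank is sent to $0$ by every digit, or is given an arbitrary letter as output.

\section{\label{sec:carac}The {\it S}-adic characterization of definable families}

\begin{theorem}\label{T:main}
For every sentence $\varphi$ and every $K\geq1$, the words of width at most $K$ that satisfy $\varphi$ form a rational family. A directive automaton for it can be computed from $A$, $K$ and $\varphi$, and its morphisms belong to a finite set that depends only on $A$ and $K$.

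In particular, every definable family of uniformly linear complexity is rational.
\end{theorem}

The previous sections describe a word of width at most $K$ by four sequences of tables. We do not try to determine which sequences arise in this way. We show instead that a finite automaton can check whether arbitrary sequences of tables describe the factors of some word satisfying $\varphi$. The tool is B\"uchi's theorem \cite{Bu,Th}: from a monadic second-order (MSO) sentence on the positions of an infinite word, with their order and letters, one can compute a B\"uchi automaton accepting exactly the words that satisfy it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The last assertion follows from the first and from Proposition~\ref{P:width}.

Choose a morphism $\mu$ from $A^*$ onto a finite monoid that recognizes all regular languages occurring in $\varphi$ and all languages $A^*a$ with $a\in A$. Fix four sets of states of the sizes given by Proposition~\ref{P:programs}. A \emph{description} is any quadruple of programs with these sets of states and with the arities and possible outputs of $\mu$, $\nu$, $\pref$ and $\suff$, the second program being in normal form. We write $\hat\mu$, $\hat\nu$, $\widehat{\pref}$ and $\widehat{\suff}$ for the maps they compute. Descriptions are represented by the infinite words over a finite alphabet $\Sigma$. The letter at position $t$ lists the four tables of rank $t$ and four output maps, and only the output maps at position $0$ are used.

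\medskip
\emph{Step 1: what can be expressed about a description.}

An element of $\Omega$ is a tuple of finite sets of positions, and so is the sequence of states of a program on an input. Hence MSO formulas over $\Sigma^\omega$ can quantify over $\Omega$ and test the values of the four maps. They can compare elements in the radix order and refer to their heights. They can also express that a definable subset of $\Omega$ is finite, since this means that its heights are bounded.

\medskip
\emph{Step 2: recognizing the factors of a word.}

Let $E=\{\xi\in\Omega\mid\hat\mu(\xi)\neq\bot\}$. We impose the following MSO conditions.
\begin{enumerate}
\item[(C1)] The relation $\widehat{\pref}$ is an order on $E$ with a least element, the root. The predecessors of each element form a finite chain. So each element $\xi$ other than the root has an immediate predecessor $\xi^-$.
\item[(C2)] The value of $\hat\mu$ at the root is $\mu(\eps)$. For every other $\xi\in E$ there is a letter $a$ such that $\hat\mu(\xi)=\hat\mu(\xi^-)\mu(a)$. Distinct elements with the same immediate predecessor have distinct letters.
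\end{enumerate}
The letter in (C2) is unique, by the choice of $\mu$. Reading letters from the root, we identify $E$ with a prefix-closed subset of $A^*$. On this set $\widehat{\pref}$ is the prefix order and $\hat\mu=\mu$. We add the following conditions, for all $x,y\in E$ and $a\in A$.
\begin{enumerate}
\item[(C3)] $\widehat{\suff}(x,y)$ is true if and only if $x=\eps$, or $x$ and $y$ end with the same letter and $\widehat{\suff}(x^-,y^-)$ is true.
\item[(C4)] If $\widehat{\suff}(x,y)$ is true and $ya\in E$, then $xa\in E$.
\item[(C5)] The map $\hat\nu$ equals $\bot$ outside $E$, and $\hat\nu(\eps)\neq\bot$. Moreover $\hat\nu(x)=a$ if and only if $xa\in E$ and $\hat\nu(xa)\neq\bot$.
\item[(C6)] There is $z\in E$ such that $\widehat{\suff}(x,z)$ is true and $\hat\nu(z)\neq\bot$.
\end{enumerate}
By induction on lengths, (C3) says that $\widehat{\suff}$ is the suffix order on $E$, and then (C4) says that $E$ is closed under suffixes. By (C5), the words with $\hat\nu(x)\neq\bot$ are the prefixes of a single infinite word $\bw$, and $\hat\nu(x)$ is the letter following the prefix $x$. By (C6), $E=F(\bw)$. We call $\bw$ the word of the description. Every first-order formula about $\bw$ now translates into an MSO formula about the description.

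\medskip
\emph{Step 3: checking the width and the sentence.}

We impose three more conditions.
\begin{enumerate}
\item[(C7)] On the prefixes of $\bw$, the order by length is the radix order.
\item[(C8)] For each $t\geq0$ exactly one pivot of $\bw$ has height $t$, and the enumeration of the pivots by height is a schedule of width at most $K$.
\item[(C9)] The word $\bw$ satisfies $\varphi$.
\end{enumerate}
Conditions (C7) and (C8) are expressible in MSO, as $\sL$ and $\sR$ are first-order definable. Under (C8), a set of bispecial factors is represented by the set of their heights, so (C9) is expressible too.

Let $\mathcal B$ be a B\"uchi automaton over $\Sigma$ for (C1)--(C9). The word of an accepted description has width at most $K$ and satisfies $\varphi$. Conversely, every such word has an accepted description, by Proposition~\ref{P:programs} and Lemma~\ref{L:radix}.

\medskip
\emph{Step 4: from tables to morphisms.}

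We follow the usual passage from a numeration system to a morphism (compare \cite{RM}). For $\sigma\in\Sigma$, let $\delta$ and $o$ be the table and the output map that it gives for $\hat\nu$. Define an endomorphism $f_\sigma$ of $Q^*$ by letting $f_\sigma(q)$ be the word
\[
\delta(q,0)\,\delta(q,1)\cdots\delta(q,N-1)
\]
with all symbols $\bot$ deleted. By the normal form, $f_\sigma$ is nonerasing and $f_\sigma(0)$ begins with $0$. We regard $o$ as a letter-to-letter morphism from $Q^*$ to $A^*$.

Let $\sigma_0\sigma_1\cdots$ be an accepted description with word $\bw$, and let $o$ be the output map in $\sigma_0$. Start the program for $\hat\nu$ from a state $q_t=q\in Q$, and let the digits of ranks less than $t$ run through $D^t$ in radix order. By induction on $t$, the list of the outputs other than $\bot$ is $of_{\sigma_0}\cdots f_{\sigma_{t-1}}(q)$. For $q=0$ this is the list of the values $\hat\nu(\xi)\neq\bot$, where $\xi$ runs through the sequences that vanish from rank $t$ on. These sequences form initial segments of $\Omega$ for the radix order, and the segments exhaust $\Omega$. By (C7),
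\[
\bw=\lim_{t\to\infty}of_{\sigma_0}\cdots f_{\sigma_{t-1}}(0).
\]

The directive automaton has the states of $\mathcal B$, each with alphabet $Q$ and letter $0$, and the same final states. Its initial states are new states $\iota_a$, for $a\in A$, with alphabet $A$ and letter $a$. Each transition $(s,\sigma,s')$ of $\mathcal B$ gives the transition $(s,f_\sigma,s')$. If $s$ is initial in $\mathcal B$, it also gives $(\iota_{o(0)},of_\sigma,s')$, where $o$ is taken from $\sigma$. This automaton generates exactly the words of the accepted descriptions. Its morphisms send the letters of $Q$ to words of length at most $N$ over $Q$ or $A$, and $Q$ and $N$ depend only on $K$ and $d$. All the constructions are effective.
\end{proof}

We give some applications. The \emph{multiplicity} of a factor $x$ is
\[
m(x)=\#\{(a,b)\in A^2\mid axb\in F\}-\#\{a\in A\mid ax\in F\}-\#\{b\in A\mid xb\in F\}+1 .
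\]
A factor is \emph{strong} if $m(x)>0$. A word is \emph{neutral} if all its factors have multiplicity $0$. It is \emph{dendric} if, for every factor $x$, the bipartite graph on the left and right extensions of $x$, with an edge $(a,b)$ when $axb\in F$, is a tree.

\begin{corollary}\label{C:families}
For every alphabet and every integer $k\geq0$, the following families are rational, and so are all their definable subfamilies:
\begin{enumerate}
\item the words that have no $k+1$ left special factors pairwise incomparable for the prefix order;
\item the words that have at most $k$ strong factors.
\end{enumerate}
\end{corollary}

\begin{proof}
Both families are definable. Put $s(n)=p_\bw(n+1)-p_\bw(n)$. In the first case there are at most $k$ left special factors of each length, so $s(n)\leq k(d-1)$. In the second case the identity $s(n+1)-s(n)=\sum_{|x|=n}m(x)$ gives $s(n)\leq d-1+kd^2$. So Theorem~\ref{T:main} applies.
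\end{proof}

For $k=1$, the first family consists of the words with at most one left special factor of each length, and it contains the LSP words. For $k=0$, the second family contains the neutral words and the dendric words. In each case one may further require uniform recurrence, a given number of complete return words for all factors, or any $\omega$-regular property.

\begin{corollary}\label{C:decide}
\begin{enumerate}
\item Given $A$, $K$ and a sentence, one can decide whether some word of width at most $K$ satisfies the sentence.
\item Given $C$, a sentence defining a family $\cF\subseteq\Lin_C$, and another sentence $\psi$, one can decide whether all words of $\cF$ satisfy $\psi$.
\item A sentence satisfied by some word of linear complexity is satisfied by some morphic word.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{T:main}, Proposition~\ref{P:width} and Lemma~\ref{L:empty}. For item 2, use the conjunction of $\neg\psi$ and the sentence defining $\cF$.
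\end{proof}

\section{\label{sec:converse}Morphic images of definable families}

Rational families need not have linear complexity: for instance, every morphic word forms a rational family by itself. Nevertheless, Theorem~\ref{T:main} accounts for all of them. If $\pi$ is a morphism, possibly erasing, and $\cG$ is a family of infinite words, let $\pi(\cG)$ be the set of those words $\pi(\bv)$, with $\bv\in\cG$, that are infinite.

\begin{theorem}\label{T:converse}
For a family $\cF\subseteq A^\omega$, the following assertions are equivalent:
\begin{enumerate}
\item $\cF$ is rational;
\item $\cF=\pi(\cG)$ for a morphism $\pi$ and a first-order definable family $\cG$ of uniformly linear complexity;
\item $\cF=\pi(\cG)$ for a morphism $\pi$ and a definable family $\cG$ of bounded width.
\end{enumerate}
\end{theorem}

We first show that morphisms preserve rationality. Then we insert auxiliary letters in the words of a rational family, so that the complexity becomes linear and the successive desubstitutions become visible to first-order formulas.

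\subsection{Erasing letters}

The next proof follows the classical removal of erased letters from a morphic word.

\begin{lemma}\label{L:image}
If $\cG$ is rational and $\pi$ is a morphism with values in $A^*$, then $\pi(\cG)$ is rational.
\end{lemma}

\begin{proof}
Along a path $(q_t,f_t,q_{t+1})_{t\geq0}$ of an automaton for $\cG$, let $E_t$ be the set of letters of $A_{q_t}$ erased by $\pi f_0\cdots f_{t-1}$. Then $E_{t+1}=\{c\mid f_t(c)\in E_t^*\}$. Restrict $f_t$ to the letters outside $E_{t+1}$ and delete the letters of $E_t$ from their images. This gives a nonerasing morphism $f'_t$, and $\pi f_0\cdots f_{t-1}(c)=\pi f'_0\cdots f'_{t-1}(c)$ for $c\notin E_t$. Note that $a_{q_t}\notin E_t$ implies $a_{q_{t+1}}\notin E_{t+1}$.

The new automaton has states $(q,E,b)$, where $E\subseteq A_q$, $b\in A_q\setminus E$, and $b=a_q$ if $a_q\notin E$. Such a state has alphabet $A_q\setminus E$ and letter $b$. It is final if $q$ is final and $a_q\notin E$. A transition $(q,f,q')$ gives a transition labelled $f'$ from $(q,E,b)$ to $(q',E',b')$ whenever $E'$ and $f'$ are obtained from $E$ and $f$ as above and $f'(b')$ begins with $b$. The initial states are new states $\iota_a$, for $a\in A$, with alphabet $A$ and letter $a$. The restriction of $\pi$ labels a transition from $\iota_a$ to $(q,E,b)$ whenever $q$ is initial, $E$ is the set of letters of $A_q$ erased by $\pi$, and $\pi(b)$ begins with $a$.

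A successful path of the new automaton projects to a successful path of the old one, and it generates the image under $\pi$ of the word generated by the latter. Conversely, suppose that an old path generates a word with infinite image. Then $a_{q_t}\notin E_t$ for large $t$. Put $b_t=a_{q_t}$ for these $t$, and define the earlier $b_t$ backwards as the first letter of $f'_t(b_{t+1})$. This gives a successful path of the new automaton that generates the image.
\end{proof}

\subsection{Marking the desubstitutions}

Fix a directive automaton over $A$. Let $\Gamma$ consist of the letters of $A$, those of all alphabets $A_q$, and three new letters $\alpha$, $\beta$, $\gamma$. Assign distinct positive integers $i_c$ to the letters $c\in\Gamma$. For a transition $\tau=(q,f,q')$, write $f(a_{q'})=a_qu_\tau$, and extend $f$ to $\Gamma$ by erasing the letters outside $A_{q'}$. Fix a sufficiently large integer $m$, and define an endomorphism $g_\tau$ of $\Gamma^*$ by
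\[
g_\tau(c)=\alpha\,\beta^{i_c}\gamma^{j}f(c),\qquad\text{where $j\geq1$ is such that }|g_\tau(c)|=m .
\]
This morphism is injective, and $\alpha$ occurs in the image of a letter only at the beginning.

Consider a successful path $(\tau_t)_{t\geq0}$, with $\tau_t=(q_t,f_t,q_{t+1})$. Put $g_t=g_{\tau_t}$, $u_t=u_{\tau_t}$ and $G_t=g_0\cdots g_{t-1}$. Define
\[
P_0=\eps,\qquad P_{t+1}=G_t(\alpha)P_t,\qquad [y]_t=G_t(y)P_t\quad\text{for }y\in\Gamma^*.
\]
Then
\begin{equation}\label{eq:brackets}
P_t=[\eps]_t,\qquad P_{t+1}=[\alpha]_t,\qquad [y]_{t+1}=[g_t(y)\alpha]_t .
\end{equation}
Regard the transitions and a symbol $\$$ as further letters. The \emph{marked word} of the path is
\[
\bv=a_{q_0}\prod_{t\geq0}\bigl(\tau_t\,P_t\,\$\,[u_t]_t\bigr).
\]
Let $\cG$ be the family of the marked words of all successful paths.

\begin{lemma}\label{L:linear}
The family $\cG$ has uniformly linear complexity.
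\end{lemma}

\begin{proof}
All implied constants depend only on the automaton. Let $m^{t-1}\leq n<m^t$ with $t\geq1$. We have $|P_t|=1+m+\cdots+m^{t-1}$, and the prefix of $\bv$ that ends with $\tau_t$ has length $O(m^t)$. By \eqref{eq:brackets}, the rest of $\bv$ is a product of pieces of the forms $G_t(c)$, $P_t\$$ and $P_t\tau$. There are $O(1)$ distinct pieces, with lengths between $m^{t-1}$ and $m^t$. A factor of length $n$ of this product is determined by $m+1$ consecutive pieces and a position in the first one. Hence $p_\bv(n)=O(m^t)=O(n)$.
\end{proof}

The levels of $\bv$ are recovered through return words, as in Durand's derived sequences \cite{Du}.

\begin{lemma}\label{L:returns}
For $y\in\Gamma^*$, the word $P_t$ occurs in $[y]_t$ exactly at the positions $0,m^t,\ldots,|y|m^t$. The successive complete return words to $P_t$ in $[y]_t$ are the words $[c]_t$, where $c$ runs through the letters of $y$. Distinct letters $c$ give distinct words $[c]_t$.
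\end{lemma}

\begin{proof}
The third assertion holds because $G_t$ is injective, and the second follows from the first. The first is clear for $t=0$. If the lemma holds for $t$, then $P_{t+1}=[\alpha]_t$ is a complete return word to $P_t$. Its occurrences in $[y]_{t+1}=[g_t(y)\alpha]_t$ therefore correspond to those of $\alpha$ in $g_t(y)\alpha$, which are at the positions $0,m,\ldots,|y|m$.
\end{proof}

\begin{lemma}\label{L:definable}
The family $\cG$ is first-order definable.
\end{lemma}

\begin{proof}
The sentence first requires the word to have the form $a_{q_0}\prod_{t\geq0}(\tau_tV_t\$U_t)$, where $V_t,U_t\in\Gamma^*$, $V_0=\eps$, and $(\tau_t)_{t\geq0}$ is a successful path starting at $q_0$. This is an $\omega$-regular condition. Represent the index $t$ by the prefix ending with the letter $\tau_t$. The next index is definable from $t$. So are $V_t$ and $U_t$, each being the longest suffix in $\Gamma^*$ of a definable prefix.

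A \emph{$t$-block} is a factor in $\Gamma^*$ that is a complete return word to $V_t$. A $0$-block is a letter, and it is its own \emph{label}. For $t\geq1$, a $t$-block has label $c$ if its successive $(t-1)$-blocks $Y_1,Y_2,\ldots$ satisfy
\[
Y_2=\cdots=Y_{i_c+1}\neq Y_{i_c+2}.
\]
A block has at most one label. A factor in $\Gamma^*$ \emph{$t$-spells} a word $y$ if it begins and ends with $V_t$, has exactly $|y|+1$ occurrences of $V_t$, and the labels of its successive $t$-blocks are the letters of $y$. For fixed $c$ and $y$ these notions are first-order. Indeed, for fixed $i$, the $i$th block of a factor is the block that is a suffix of its $(i+1)$th prefix ending with $V_t$.

The sentence further requires that, for all $t$:
\begin{itemize}
\item $V_{t+1}$ $t$-spells $\alpha$, and $U_t$ $t$-spells $u_t$;
\item every $(t+1)$-block $t$-spells $g_t(c)\alpha$ for some $c\in\Gamma$.
\end{itemize}

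Consider a word satisfying the sentence. We show by induction that $V_t=P_t$ and that every $t$-block is a word $[c]_t$ and has label $c$. This holds for $t=0$. If it holds for $t$, then by Lemma~\ref{L:returns} a factor that $t$-spells $y$ equals $[y]_t$. Hence $V_{t+1}=P_{t+1}$ and $U_t=[u_t]_t$. Moreover every $(t+1)$-block equals some $[g_t(c)\alpha]_t=[c]_{t+1}$, and its label is $c$ because $g_t(c)$ begins with $\alpha\beta^{i_c}\gamma$. So the word is the marked word of its path.

Conversely, consider a marked word. A $(t+1)$-block lies inside some $P_k$ or $[u_k]_k$. Since $u_k$ does not contain $\alpha$, Lemma~\ref{L:returns} shows that these two words do not contain $P_{k+1}$. For $k\leq t$ the word $P_{k+1}$ is a suffix of $P_{t+1}$, so we must have $k>t$. Then both words have the form $[y]_{t+1}$, and the block is some $[c]_{t+1}$. By \eqref{eq:brackets} and Lemma~\ref{L:returns}, each block $[c]_t$ has label $c$ and all the requirements hold.
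\end{proof}

\subsection{Proof of Theorem~\ref{T:converse}}

The implication $2\Rightarrow3$ is Proposition~\ref{P:width}, and $3\Rightarrow1$ follows from Theorem~\ref{T:main} and Lemma~\ref{L:image}.

For $1\Rightarrow2$, take a directive automaton for $\cF$ and the family $\cG$ of its marked words. Let $\pi$ keep the letters of $A$ and erase all others. For every $t$, the morphism $\pi f_0\cdots f_{t-1}$ erases $\alpha$, $\beta$ and $\gamma$. By induction it follows that $\pi G_t=\pi f_0\cdots f_{t-1}$ on $\Gamma^*$. Hence $\pi(P_t)=\eps$ and
\[
\pi(\bv)=a_{q_0}\prod_{t\geq0}f_0\cdots f_{t-1}(u_t)=\lim_{t\to\infty}f_0\cdots f_{t-1}(a_{q_t}).
\]
So $\pi(\cG)=\cF$, and Lemmas~\ref{L:linear} and~\ref{L:definable} end the proof. \qed

\medskip
For a single word, we obtain a logical characterization of morphic words.

\begin{corollary}
An infinite word is morphic if and only if it is the image under a morphism of a word of linear complexity that is the only model of some first-order sentence.
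\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{T:converse} and Lemma~\ref{L:empty}. Conversely, let the word be $h(g^\omega(a))$. The word $g^\omega(a)$ is generated by an automaton with one state and one transition. This automaton has a single marked word $\bv$, and $h(g^\omega(a))=h\pi(\bv)$.
\end{proof}

\section{\label{sec:limits}Limits of the characterization}

One may wish to add the relation $z=xy$ to the logic. This is not possible in Theorem~\ref{T:main}. The example below is suggested by the undecidability of addition with the powers of $2$ and of $3$ \cite{HS}, but it does not use that result.

\begin{proposition}
There is a first-order sentence with concatenation whose models form a family of uniformly linear complexity that is not rational.
\end{proposition}

\begin{proof}
List the integers $2^i$ and $3^j$, for $i,j\geq1$, in increasing order $n_1<n_2<\cdots$. Let $\bw=a^{n_1}e_1a^{n_2}e_2\cdots$, where $e_k=b$ if $n_k$ is even and $e_k=c$ otherwise. Only $O(n)$ positions precede the first run of $a$'s of length at least $n$. A factor of length $n$ starting at any other position has at most one letter different from $a$. So $\bw$ has linear complexity.

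The word $\bw$ is the only word in $(a^+\{b,c\})^\omega$ with the following three properties. Its maximal runs of $a$'s have increasing lengths. The runs followed by $b$ are exactly $aa$ and the words $yy$, where $y$ is a run followed by $b$. The runs followed by $c$ are exactly $aaa$ and the words $yyy$, where $y$ is a run followed by $c$. These properties are expressible with concatenation.

If $\{\bw\}$ were rational, then $\bw$ would be morphic by Lemma~\ref{L:empty}, and so would its image $e_1e_2\cdots$. The frequency of $b$ in this image is $\log3/\log6$, which is transcendental by the Gelfond--Schneider theorem. But the frequency of a letter in a morphic word is algebraic when it exists \cite[Th.~8.4.5]{AS}.
\end{proof}

By Corollary~\ref{C:decide} and Proposition~\ref{P:width}, for every $C$ an algorithm distinguishes the sentences having a model in $\Lin_C$ from the sentences having no model. This fails as soon as the bound is superlinear.

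\begin{proposition}
Let $g\colon\mathbb N\to[1,\infty)$ tend to infinity. For a suitable alphabet $A$, no algorithm distinguishes the first-order sentences having no model from those having a model with $p_\bw(n)\leq d\,n\,g(n)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
A $2$-tag system has an alphabet $\Theta$, a map $\theta\colon\Theta\to\Theta^*$, and a regular set of halting words containing all words of length less than $2$. A non-halting word $bcz$, with $b,c\in\Theta$, is rewritten as $z\theta(b)$. There is such a system for which it is undecidable whether a given word $v$ leads to a halting word \cite{CM}.

Let $A=\Theta\cup\{\#,\square\}$, and let $\bar y$ be the word $y$ with the letters $\square$ erased. The sentence $\varphi_v$ says that $\bw=\#y_0\#y_1\#\cdots\#y_k\#\square^\omega$, where the $y_i$ are words over $\Theta\cup\{\square\}$, $\bar y_0=v$, and $\bar y_i$ is halting exactly for $i=k$. For $i<k$, it also says that $y_{i+1}=zz'$, where $z$ is the part of $y_i$ after its second letter in $\Theta$, and $\overline{z'}=\theta(b)$ for the first letter $b$ of $\bar y_i$.

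This condition does not need concatenation. The word $z$ is the longest suffix of $y_i$ such that exactly two longer suffixes begin with a letter of $\Theta$. One requires that $z$ be a prefix of $y_{i+1}$, and that the last letters of the longer prefixes of $y_{i+1}$ ending in $\Theta$ spell $\theta(b)$.

If $v$ does not lead to a halting word, then $\varphi_v$ has no model. Otherwise, for every $m$ it has a model in which consecutive letters other than $\square$ are separated by $\square^m$. The number $J$ of these letters does not depend on $m$. For $n\leq m$ we have $p_\bw(n)\leq(d-1)n+1\leq dn$. For $n>m$ we have $p_\bw(n)\leq J(m+1)+1\leq(J+1)n$. It remains to choose $m$ such that $g(n)\geq J+1$ for all $n>m$.
\end{proof}

\section{Final remarks}

The automata of Theorem~\ref{T:main} come from B\"uchi's theorem, and the proof gives no elementary bound on their size. Finding small automata for particular families, such as neutral words, remains a separate problem. Our construction may also give several directive sequences for one word, whereas an LSP word has exactly one fitted directive word in \cite{Ri}. Does every definable family of bounded width have a directive automaton in which each word is generated by only one path?

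The logic has no predicate comparing lengths. So Theorem~\ref{T:main} does not apply directly to $\Lin_C$ itself or to the class studied in \cite{Le}. It does show that $\Lin_C$ is contained in a rational family with a decidable theory, namely the words of width at most $K$ for a suitable $K$. Can one decide whether a sentence has a model in $\Lin_C$ itself?

\begin{thebibliography}{99}
\small

\bibitem{AGR} F.~Abu Zaid, E.~Gr\"adel and F.~Reinhardt. Advice automatic structures and uniformly automatic classes. In \emph{Computer Science Logic (CSL 2017)}, LIPIcs 82, 2017.

\bibitem{AS} J.-P.~Allouche and J.~Shallit. \emph{Automatic Sequences: Theory, Applications, Generalizations}. Cambridge University Press, 2003.

\bibitem{AR} P.~Arnoux and G.~Rauzy. Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$. \emph{Bull. Soc. Math. France}, 119:199--215, 1991.

\bibitem{BH} P.~B\'eaur and B.~Hellouin de Menibus. Sturmian and infinitely desubstitutable words accepted by an $\omega$-automaton. arXiv:2303.11133, 2023.

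\bibitem{BD} V.~Berth\'e and V.~Delecroix. Beyond substitutive dynamical systems: $S$-adic expansions. \emph{RIMS K\^oky\^uroku Bessatsu}, B46:81--123, 2014.

\bibitem{BHZ} V.~Berth\'e, C.~Holton and L.~Q.~Zamboni. Initial powers of Sturmian sequences. \emph{Acta Arith.}, 122:315--347, 2006.

\bibitem{BKV} V.~Berth\'e, T.~Karimov and M.~Vahanwala. Automata on $S$-adic words. arXiv:2506.17460, 2025.

\bibitem{Bu} J.~R.~B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{Ca} J.~Cassaigne. Special factors of sequences with linear subword complexity. In \emph{Developments in Language Theory II}, pages 25--34. World Scientific, 1996.

\bibitem{CM} J.~Cocke and M.~Minsky. Universality of tag systems with $P=2$. \emph{J. ACM}, 11:15--20, 1964.

\bibitem{DT} J.-M.~Dumont and A.~Thomas. Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions. \emph{Theoret. Comput. Sci.}, 65:153--169, 1989.

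\bibitem{Du} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.}, 179:89--101, 1998.

\bibitem{Es} B.~Espinoza. The structure of low complexity subshifts. arXiv:2305.03096, 2023.

\bibitem{Fe} S.~Ferenczi. Rank and symbolic complexity. \emph{Ergodic Theory Dynam. Systems}, 16:663--682, 1996.

\bibitem{GL} F.~Gheeraert and J.~Leroy. $S$-adic characterization of minimal dendric shifts. \emph{Discrete Math. Theor. Comput. Sci.}, 27(2), 2025.

\bibitem{HMOSSS} P.~Hieronymi, D.~Ma, R.~Oei, L.~Schaeffer, C.~Schulz and J.~Shallit. Decidability for Sturmian words. \emph{Log. Methods Comput. Sci.}, 20(3), 2024.

\bibitem{HS} P.~Hieronymi and C.~Schulz. A strong version of Cobham's theorem. In \emph{Symposium on Theory of Computing (STOC 2022)}. ACM, 2022.

\bibitem{KM} A.~Kanel-Belov and I.~Mitrofanov. Periodicity of Rauzy scheme and substitutional systems. arXiv:1107.0185, 2011.

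\bibitem{KSS} M.~Khodier, L.~Schaeffer and J.~Shallit. Self-verifying predicates in B\"uchi arithmetic. arXiv:2507.19717, 2025.

\bibitem{Le} J.~Leroy. An $S$-adic characterization of minimal subshifts with first difference of complexity $1\leq p(n+1)-p(n)\leq2$. \emph{Discrete Math. Theor. Comput. Sci.}, 16(1):233--286, 2014.

\bibitem{Ri} G.~Richomme. Characterization of infinite LSP words and endomorphisms preserving the LSP property. arXiv, August 2018.

\bibitem{RM} M.~Rigo and A.~Maes. More on generalized automatic sequences. \emph{J. Autom. Lang. Comb.}, 7:351--376, 2002.

\bibitem{Th} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\end{thebibliography}

\end{document}
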